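\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{{\rm div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{\textbf{Uniqueness of Finite-Energy Solutions to the Navier-Stokes-Vlasov System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the incompressible Navier-Stokes-Vlasov system in $\R^2$ or $\T^2$ is globally well-posed in the energy space. The weak solution is unique and depends continuously on the data whenever the initial energy is finite and the initial distribution function belongs to $L^1\cap L^p$ for some $p>2$. This removes the pointwise decay assumption from the uniqueness theorem of Han-Kwan, Miot, Moussa and Moyano, and allows unbounded macroscopic densities. In three dimensions we prove weak-strong uniqueness for bounded distribution functions with one finite velocity moment of order greater than four. The proof straightens the particle trajectories at each spatial resolution separately. The resulting dispersive estimate closes a bootstrap for a time-weighted Lipschitz norm of the fluid velocity.
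\end{abstract}

\section{Introduction}

A thin spray consists of many small particles that exchange momentum with a surrounding fluid through friction. Its standard description is the incompressible Navier-Stokes-Vlasov system
\begin{equation}\label{NSV}
\left\{
\begin{aligned}
&u_t+\dv_x(u\otimes u)+\nabla_xP=\Delta_xu+\int_{\R^d}(v-u)f\dd v,\\
&\dv_xu=0,\\
&f_t+v\cdot\nabla_xf+\dv_v((u-v)f)=0.
\end{aligned}
\right.
\end{equation}
Here $u(t,x)$ and $P(t,x)$ are the velocity and the pressure of the fluid, and $f(t,x,v)\geq0$ is the distribution function of the particles. The position $x$ ranges over $\Omega=\R^d$ or $\Omega=\T^d=\R^d/\mathbb{Z}^d$, with $d\in\{2,3\}$, and the physical constants are set to one. We prescribe
\begin{equation}\label{data}
u(0,x)=u_0(x),\qquad f(0,x,v)=f_0(x,v),\qquad (x,v)\in\Omega\times\R^d.
\end{equation}

Global weak solutions are known to exist when
\begin{equation}\label{class}
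u_0\in L^2,\quad \dv\,u_0=0,\qquad 0\leq f_0\in L^1\cap L^\infty,\qquad |v|^2f_0\in L^1;
\end{equation}
see \cite{BDGM} and \cite[Appendix A]{HMMM}, and also \cite{AB,Yu}. For $d=2$ and $f=0$ the solution is unique \cite{LP}. For the coupled planar system, Han-Kwan, Miot, Moussa and Moyano \cite{HMMM} proved uniqueness under the further assumption that, for every $R>0$,
\begin{equation}\label{decay}
(t,v)\mapsto(1+|v|^2)\sup_{\Omega\times B(e^tv,R)}f_0\quad\text{belongs to}\quad L^\infty_{loc}(\R_+;L^1(\R^2)).
\end{equation}
A typical case is $f_0\leq C(1+|v|)^{-q}$ with $q>4$. Condition \eqref{decay} makes the density, momentum and energy of the particles bounded in $x$, and their proof depends on these bounds. X.~Li \cite{XLi} has recently shown that uniqueness fails when the velocity is allowed to leave the energy class.

In three dimensions, the uniqueness results of Danchin \cite{Danchin}, of Han-Kwan, Miot, Moussa and Moyano \cite{HMMM3} and of X.~Li \cite{XLi} also assume decay or compact support of $f_0$ in $v$. The multiphase approach of \cite{BEH,Lemarie} admits data that are singular in $v$, in exchange for regularity in $x$. To our knowledge, it has remained open whether planar weak solutions are unique under the assumptions \eqref{class} of the existence theory.

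The aim of this paper is to answer this question affirmatively, in a class larger than \eqref{class}, and to obtain a counterpart in three dimensions.

\vspace{2mm}

\noindent\textbf{Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\Omega\times\R^d)$, and $L^2_\sigma$ for the divergence-free fields in $L^2(\Omega)$. The Leray projector is $\PP$; on $\T^d$ it fixes the constants, and $|x-y|$ is the periodic distance. We set $z=(x,v)$, $\la v\ra=(1+|v|^2)^{1/2}$ and
\begin{equation*}
n_f:=\int_{\R^d}f\dd v,\qquad j_f:=\int_{\R^d}vf\dd v,\qquad m_\ell:=\int_{\R^d}\la v\ra^\ell f\dd v,\qquad F:=j_f-n_fu.
\end{equation*}
In particular, $|F|\leq(1+|u|)m_1$. The energy and the dissipation are
\begin{equation*}
E(t):=\frac12\|u\|_2^2+\frac12\int|v|^2f\dd z,\qquad D(t):=\|\nabla u\|_2^2+\int|u-v|^2f\dd z.
\end{equation*}
The energy space of the fluid is $\cE_T:=C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$.

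\begin{definition}\label{def}
A pair $(u,f)$ is a weak solution on $[0,T]$ if
\begin{equation*}
u\in\cE_T,\qquad 0\leq f\in L^\infty(0,T;L^2),\qquad \la v\ra^2f\in L^\infty(0,T;L^1),
\end{equation*}
and \eqref{NSV}--\eqref{data} holds in the sense of distributions. It is a Leray solution if moreover
\begin{equation}\label{energy}
E(t)+\int_0^tD(\tau)\dd\tau\leq E(0)\qquad\text{for a.e. }t\in(0,T).
\end{equation}
A global solution is a solution on $[0,T]$ for every $T>0$.
\end{definition}

Our first result is the well-posedness of the planar problem.

\begin{theorem}\label{main1}
Let $\Omega=\R^2$ or $\T^2$, and let $p\in(2,\infty]$. Assume that
\begin{equation}\label{A2}
u_0\in L^2_\sigma,\qquad 0\leq f_0\in L^p,\qquad \la v\ra^2f_0\in L^1.
\end{equation}
Then the Cauchy problem \eqref{NSV}--\eqref{data} has a global weak solution, which is the only weak solution on each interval $[0,T]$. It satisfies \eqref{energy} with equality for every $t$, and for every $T>0$,
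\begin{equation}\label{reg}
u\in C([0,T];L^2),\qquad \la v\ra^2f\in C([0,T];L^1),\qquad \int_0^Tt\|\nabla u(t)\|_\infty\dd t<\infty.
\end{equation}
Furthermore, let $(u_0^i,f_0^i)$ be data as in \eqref{A2} such that $\sup_i\|f_0^i\|_p<\infty$ and
$\|u_0^i-u_0\|_2+\|\la v\ra^2(f_0^i-f_0)\|_1\to0$. Then the corresponding solutions satisfy
\begin{equation}\label{cont}
\|(u^i-u)(t)\|_2+\|\la v\ra^2(f^i-f)(t)\|_1\to0\qquad\text{for every }t\geq0.
\end{equation}
\end{theorem}

\begin{remark}
We add three comments.
\begin{itemize}
\item The case $p=\infty$ is exactly \eqref{class}. There is no smallness assumption, and the energy inequality is not assumed for the competing solutions.
\item Even for $p=\infty$, the energy controls $j_f(t)$ only in $L^{4/3}$, while a Lipschitz bound for $u$ by parabolic regularity calls for a force in $L^q$ with $q>2$. The last property in \eqref{reg} comes from the motion of the particles, through an average in time.
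\item Without \eqref{decay}, the quantities $n_f$, $j_f$ and $m_2$ may all be unbounded, already at $t=0$.
\end{itemize}
\end{remark}

In three dimensions the same method needs one integral moment of $f_0$ and no pointwise decay.

\begin{theorem}\label{main2}
Let $\Omega=\R^3$ or $\T^3$, and let $k>4$. Assume that
\begin{equation}\label{A3}
u_0\in L^2_\sigma,\qquad 0\leq f_0\in L^\infty,\qquad \la v\ra^kf_0\in L^1,
\end{equation}
and let $(u,f)$ be a Leray solution of \eqref{NSV}--\eqref{data} on $[0,T]$.
\begin{itemize}
\item[\rm(1)] If $u\in L^{q_1}(0,T;L^{q_2})$ with $\frac2{q_1}+\frac3{q_2}=1$ and $3\leq q_2<\infty$, then $(u,f)$ is the only Leray solution on $[0,T]$.
\item[\rm(2)] If $u_0\in L^3$, then there is $T_1>0$ such that every Leray solution agrees with $(u,f)$ on $[0,T_1]$, and $t\nabla u\in L^1(0,T_1;L^\infty)$.
\end{itemize}
\end{theorem}

The improvement in Theorem \ref{main2} concerns the particles; for other classes of fluid velocities we refer to \cite{HMMM3,XLi}. The restrictions $p>2$ and $k>4$ are optimal for our dispersive estimate (see Remark \ref{sharp}). We do not decide whether they are necessary for uniqueness.

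\vspace{2mm}

We now describe the strategy. It comes from the bootstrap by which H.-L.~Li, Shou and Zhang \cite{LSZ} proved exponential stability for the inhomogeneous system with vacuum. In that argument, smallness of $\int\|\nabla u\|_\infty\dd t$ permits a change of the velocity variable that straightens the characteristics. This bounds the moments of $f$, and time-weighted estimates for the fluid then recover the Lipschitz bound. The change of variables goes back to Bardos and Degond \cite{BD}, and to \cite{Hofer,HMM} for fluid-particle models.

In the energy class this loop breaks in two places. The Lipschitz norm is not known to be finite, and $f_0\notin L^1_v(L^\infty_x)$ in general, so straightening does not bound $n_f$. We therefore run the loop at a fixed resolution $r\in(0,1]$, with the quantities
\begin{equation}\label{LM}
\begin{gathered}
L_r(t):=\sup_{x,x'}\frac{|u(t,x)-u(t,x')|}{r+|x-x'|},\qquad \Lambda(r):=\int_0^TtL_r(t)\dd t,\\
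\cM(t,r):=\sup_y\int_{B(y,r)}m_1(t,x)\dd x.
\end{gathered}
\end{equation}
The number $\Lambda(r)$ is finite as soon as $u\in L^1(0,T;L^\infty)$. On each of at most $1+4\Lambda(r)$ time intervals, the characteristics can be straightened up to errors of size $r$. It follows that few particles stay long in a moving ball of radius $r$, however its centre moves. This gives, for some $\delta>0$,
\begin{equation}\label{key}
\int_0^T\cM(t,r)\dd t\leq C(1+\Lambda(r))\,r^{d-1+\delta}.
\end{equation}
The exponent $d-1$ is critical for the Lipschitz regularity of a Stokes flow. The additional factor $r^\delta$ allows us to absorb $\Lambda(r)$ and to bound it uniformly in $r$. Uniqueness then follows by comparing the characteristics of two solutions in the supremum norm.

Several other known ideas enter the proof. For free transport, \eqref{key} is akin to the kinetic Strichartz estimates of Castella and Perthame \cite{CP}, and our counting arguments are of the kind used for X-ray and Kakeya estimates \cite{Drury,Bourgain}. Cutting time into intervals that depend on the scale is the device of Bahouri and Chemin \cite{BC} for rough wave equations. The Lagrangian comparison follows \cite{Loeper,HMMM}, with the supremum norm used as in \cite{Hauray}.

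\vspace{2mm}

Section \ref{sec2} proves \eqref{key} for a given velocity field. Section \ref{sec3} closes the bootstrap, and Section \ref{sec4} proves Theorems \ref{main1} and \ref{main2}. The classical results that we use are stated in the Appendix. Since decreasing $p$ or $k$ weakens the assumptions, we suppose from now on that
\begin{equation*}
2<p<3\quad\text{if }d=2,\qquad\qquad 4<k\leq5\quad\text{if }d=3.
\end{equation*}

\section{Conditional dispersive estimate}\label{sec2}

In this section only the Vlasov equation is used. Let $T\leq1$, and let $u\in\cE_T$ be continuous in $x$ for a.e. $t$, with
\begin{equation*}
U:=\int_0^T\|u(t)\|_\infty\dd t<\infty.
\end{equation*}
Let $Z=(X,V)$ be the flow given by Lemma \ref{DL}, and let $f(t)$ be the image of $f_0\dd z$ under $Z(t)$. We discard the null set of initial points $z=(x,v)$ for which the characteristic equations fail. For all other points,
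\begin{equation}\label{Vv}
|e^tV(t,z)-v|\leq eU,\qquad C^{-1}\la v\ra\leq\la V(t,z)\ra\leq C\la v\ra.
\end{equation}

\begin{proposition}\label{prop1}
Let $f_0$ be as in \eqref{A2} if $d=2$, and as in \eqref{A3} if $d=3$. Then \eqref{key} holds for all $r\in(0,1]$. The exponent $\delta>0$ depends only on $p$ or $k$. The constant $C$ depends in addition only on $U$ and on the norms of $f_0$ in \eqref{A2} or \eqref{A3}.
\end{proposition}

Fix $r\in(0,1]$. Since $L_r\leq2\|u\|_\infty/r$, we have $\Lambda(r)<\infty$. We divide $[0,T]$ into at most $1+4\Lambda(r)$ intervals $I$ such that
\begin{equation}\label{small}
\int_ItL_r(t)\dd t\leq\frac14.
\end{equation}
The first lemma replaces the Jacobian bound in the usual change of variables. Its proof does not differentiate the flow.

\begin{lemma}\label{lem1}
Let $I$ satisfy \eqref{small}, and let $t_1<t_2$ belong to $I$. Let $y_1,y_2\in\Omega$, and let $Q\subset\R^d$ be a ball of radius $R\geq1$. Then
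\begin{equation}\label{twotime}
\big|\{z:\ v\in Q,\ |X(t_i,z)-y_i|\leq r\ \text{for }i=1,2\}\big|\leq Cr^{2d}\big((t_2-t_1)^{-d}+R^d\big),
\end{equation}
where $C$ depends only on $U$.
\end{lemma}

\begin{proof}
Let $\xi$ be the difference of the positions of two characteristics, lifted to $\R^d$ in the periodic case. We claim that
\begin{equation}\label{straight}
|\xi(t_1)|,\ |\xi(t_2)|\leq2r\qquad\Longrightarrow\qquad|\xi'(t_2)|\leq\frac{11r}{t_2-t_1}.
\end{equation}
We have $\xi''+\xi'=g$ with $|g|\leq L_r(r+|\xi|)$. Multiplying by $e^{t-t_1}-1$ and integrating, we find
\begin{equation}\label{ident}
(e^{t-t_1}-1)\xi'(t)=\xi(t)-\xi(t_1)+G(t),\qquad G(t):=\int_{t_1}^t(e^{\tau-t_1}-1)g(\tau)\dd\tau.
\end{equation}
Let $\xi_*$ and $G_*$ be the maxima of $|\xi|$ and $|G|$ on $[t_1,t_2]$. Since $e^{\tau-t_1}-1\leq2\tau$, condition \eqref{small} gives $G_*\leq\frac12(r+\xi_*)$. With $\phi(t)=1-e^{t_1-t}$, the identity \eqref{ident} reads
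\begin{equation*}
\Big(\frac{\xi-\xi(t_1)}{\phi}\Big)'=-G\Big(\frac1\phi\Big)'.
\end{equation*}
We integrate from $t$ to $t_2$ and multiply by $\phi(t)$. As $\phi$ is increasing, this yields
\begin{equation*}
|\xi(t)-\xi(t_1)|\leq|\xi(t_2)-\xi(t_1)|+G_*.
\end{equation*}
Hence $\xi_*\leq6r+\frac12(r+\xi_*)$, so that $\xi_*\leq13r$ and $G_*\leq7r$. Now \eqref{ident} at $t=t_2$ proves \eqref{straight}.

Let $A$ be the set in \eqref{twotime}. If $\Omega=\R^d$, then by \eqref{straight} the image $Z(t_2,A)$ lies in the product of a ball of radius $r$ and a ball of radius $11r/(t_2-t_1)$. By \eqref{push}, $|A|\leq Cr^{2d}(t_2-t_1)^{-d}$.

If $\Omega=\T^d$, fix lifts of $y_1$ and $y_2$. For $z\in A$, lift the trajectory so that $|X(t_1)-y_1|\leq r$. Then $|X(t_2)-y_2-\ell|\leq r$ for some $\ell\in\mathbb{Z}^d$. If $v_Q$ is the centre of $Q$, then \eqref{Vv} gives
\begin{equation*}
|X(t_2)-X(t_1)-(e^{-t_1}-e^{-t_2})v_Q|\leq CR(t_2-t_1).
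\end{equation*}
Thus at most $C(1+R^d(t_2-t_1)^d)$ values of $\ell$ occur. The preceding argument applies to each of them, and \eqref{twotime} follows.
\end{proof}

For a measurable map $y:I\to\Omega$, we introduce the time spent in the moving ball:
\begin{equation*}
I_z:=\{t\in I:\ |X(t,z)-y(t)|\leq r\},\qquad \theta(z):=|I_z|\leq1.
\end{equation*}

\begin{lemma}\label{lem2}
Let $I$ and $Q$ be as in Lemma {\rm\ref{lem1}}. For all $\lambda>0$,
\begin{align}
|\{z:\ v\in Q,\ \theta>\lambda\}|&\leq Cr^{2d}\big(\lambda^{-d-1}+R^d\lambda^{-2}\big),\label{S1}\\
|\{z:\ v\in Q,\ \theta>\lambda\}|&\leq Cr^dR^d\lambda^{-1}.\label{S2}
\end{align}
Moreover, without any restriction on the velocity,
\begin{equation}\label{S3}
|\{z:\ \theta>\lambda\}|\leq Cr^{2d}\lambda^{-d-2}\qquad\text{for }\lambda\geq C_0\sqrt r.
\end{equation}
The constants $C$ and $C_0$ depend only on $U$.
\end{lemma}

\begin{proof}
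If $\theta(z)>\lambda$, the pairs $(t_1,t_2)\in I_z\times I_z$ with $|t_1-t_2|\geq\lambda/4$ form a set of measure at least $\lambda^2/2$. By Fubini's theorem and \eqref{twotime},
\begin{equation*}
\frac{\lambda^2}2|\{v\in Q,\ \theta>\lambda\}|\leq Cr^{2d}\iint_{I\times I,\ |t_1-t_2|\geq\lambda/4}\big(|t_1-t_2|^{-d}+R^d\big)\dd t_1\dd t_2.
\end{equation*}
This proves \eqref{S1}. By \eqref{Vv} and \eqref{push}, we have $\int_{\{v\in Q\}}\theta\dd z\leq Cr^dR^d$, which proves \eqref{S2}.

For \eqref{S3}, put $R_0=\sqrt d\,(1+4eU)$. We first show that
\begin{equation}\label{pair}
|I_z\cap I_{z'}|\leq C_1r\qquad\text{if }|v-v'|\geq R_0.
\end{equation}
Choose a coordinate $i$ with $a:=|v_i-v_i'|\geq1+4eU$. By \eqref{Vv}, the difference of the $i$-th coordinates of the lifted positions is monotone in time, with speed between $a/(2e)$ and $3a/2$. At times in $I_z\cap I_{z'}$ this difference is within $2r$ of an integer. At most $3a/2+5$ integers are involved, and each accounts for a time at most $8er/a$. Since $a\geq1$, we obtain \eqref{pair}.

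Let $z_1,\dots,z_J$ be points of $\{\theta>\lambda\}$ whose velocities are at mutual distance at least $R_0$. Set $\Sigma=\sum_i\theta(z_i)\geq J\lambda$. The Cauchy-Schwarz inequality and \eqref{pair} give
\begin{equation*}
\Sigma^2\leq\int_I\Big(\sum_i\mathbf{1}_{I_{z_i}}\Big)^2\dd t\leq\Sigma+C_1rJ^2\leq\Sigma+C_1r\lambda^{-2}\Sigma^2.
\end{equation*}
If $\lambda^2\geq2C_1r$, then $\Sigma\leq2$ and $J\leq2/\lambda$. By taking a maximal family, we cover the velocities of $\{\theta>\lambda\}$ with at most $2/\lambda$ balls of radius $R_0$. The set is empty unless $\lambda<1$, so \eqref{S3} follows by applying \eqref{S1} to each ball.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop1}}]
The supremum defining $\cM$ can be restricted to a countable dense set of centres. Hence there is a measurable $y(t)$ that realizes at least half of $\cM(t,r)$. By \eqref{Vv},
\begin{equation*}
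\int_I\cM(t,r)\dd t\leq C\int\la v\ra f_0\,\theta\dd z.
\end{equation*}
In view of the number of intervals, it suffices to prove
\begin{equation}\label{goal}
\int\la v\ra f_0\,\theta\dd z\leq Cr^{d-1+\delta}.
\end{equation}

\emph{The case $d=2$.} Define
\begin{equation*}
b=\frac{2p}{p-1}\in(3,4),\qquad \delta=\frac{4-b}{2b+4},\qquad R=r^{-\frac12-\delta},\qquad \lambda_0=C_0\sqrt r,
\end{equation*}
and let $A=\{|v|\leq R\}\cup\{\theta>\lambda_0\}$. Outside $A$ we use the energy:
\begin{equation*}
\int_{A^c}\la v\ra f_0\,\theta\dd z\leq\frac{\lambda_0}R\|\la v\ra^2f_0\|_1\leq Cr^{1+\delta}.
\end{equation*}
On $A$ we use \eqref{S1} for the levels below $\lambda_0$ and \eqref{S3} for the others. Since $3<b<4$,
\begin{equation*}
\int_A\theta^b\dd z\leq Cr^4\big(\lambda_0^{b-3}+R^2\lambda_0^{b-2}+\lambda_0^{b-4}\big)\leq Cr^{2+\frac b2-2\delta}=Cr^{b(1+\delta)}.
\end{equation*}
As $\frac12+\frac1{2p}+\frac1b=1$, H\"older's inequality gives
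\begin{equation*}
\int_A\la v\ra f_0\,\theta\dd z\leq\|\la v\ra^2f_0\|_1^{\frac12}\|f_0\|_p^{\frac12}\|\theta\mathbf{1}_A\|_b\leq Cr^{1+\delta}.
\end{equation*}

\emph{The case $d=3$.} Choose $b\in(1+\frac4k,2)$ and set $\delta=\frac2b-1\in(0,1)$. The region $\la v\ra\geq1/r$ contributes at most $Cr^{k-1}\leq Cr^{2+\delta}$ to \eqref{goal}. For $1\leq R\leq1/r$, weighted geometric means give
\begin{align*}
\min\{r^6\lambda^{-4},\,r^3R^3\lambda^{-1}\}&\leq r^{b+2}R^{4-b}\lambda^{-b},\\
\min\{r^6R^3\lambda^{-2},\,r^3R^3\lambda^{-1}\}&\leq r^{3b}R^3\lambda^{-b}\leq r^{b+2}R^{4-b}\lambda^{-b}.
\end{align*}
The mass of $f_0$ in the shell $R\leq\la v\ra<2R$ is at most $CR^{-k}$, and $f_0$ is bounded. Therefore \eqref{S1} and \eqref{S2} yield
\begin{align*}
\int_{\{R\leq\la v\ra<2R\}}\la v\ra f_0\,\theta\dd z&\leq CR\int_0^\infty\min\{R^{-k},\,r^{b+2}R^{4-b}\lambda^{-b}\}\dd\lambda\\
&\leq Cr^{2+\delta}R^{\frac{4-k(b-1)}b}.
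\end{align*}
The exponent of $R$ is negative. Summing over dyadic $R$ completes the proof of \eqref{goal}.
\end{proof}

\begin{remark}\label{sharp}
Proposition {\rm\ref{prop1}} fails for $p=2$ and for $k=4$, even when $u=0$, $T=1$ and $\Omega=\R^d$.
\begin{itemize}
\item For $d=2$, take $f_0=r^{-2}\mathbf{1}_{\{|x|\leq r,\ |v-r^{-1}e_1|\leq r\}}$. Then $\|f_0\|_2+\|\la v\ra^2f_0\|_1\leq C$. The particles remain in a moving ball of radius $2r$, so $\cM(t,2r)\geq cr$.
\item For $d=3$, let $R=r^{-1/4}$, and let $f_0$ be the indicator function of the set where $|v|\leq R$ and $\min_{0\leq\tau\leq1}|x+\tau v|\leq r$. Then $\|\la v\ra^4f_0\|_1\leq CR^8r^2=C$, while $\cM(t,r)\geq cR^4r^3=cr^2$.
\end{itemize}
\end{remark}

\section{Uniform a-priori estimates}\label{sec3}

We return to the coupled system, with data satisfying \eqref{A2} or \eqref{A3}. Fix exponents with $\frac2{q_1}+\frac d{q_2}=1$ and $d<q_2<\infty$, and consider the condition
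\begin{equation}\label{caloric}
\eta(T):=\|e^{t\Delta}u_0\|_{L^{q_1}(0,T;L^{q_2})}<\infty\qquad\text{for }T\leq1.
\end{equation}
By \eqref{heat}, it holds with $q_1=q_2=d+2$ if $u_0\in L^d$. In particular, it always holds when $d=2$. We set
\begin{gather*}
\|y\|_{\cX_T}:=\|y\|_{L^{q_1}(0,T;L^{q_2})}+\sup_{0<t\leq T}\sqrt t\,\|y(t)\|_\infty,\\
H(t,\rho):=\sup_x\int_\Omega\frac{m_1(t,x')}{(\rho+|x-x'|)^d}\dd x'.
\end{gather*}

\begin{proposition}\label{prop2}
Let $(u,f)$ be a Leray solution on $[0,T]$, and assume \eqref{caloric}. There is $T_1\in(0,\min\{1,T\}]$ such that $u\in\cX_{T_1}$, $\|u\|_{\cX_t}\to0$ as $t\to0$, and
\begin{equation}\label{Lip}
\int_0^{T_1}\Big(t\|\nabla u(t)\|_\infty+\int_0^1H(t,\rho)\dd\rho\Big)\dd t<\infty.
\end{equation}
The time $T_1$ depends only on $T$, on the exponents, on the bound \eqref{m1} below, and on the rate at which $\eta(t)\to0$ as $t\to0$.
\end{proposition}

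The proof is given at the end of this section.

\subsection{Moments and energy balance}

We use the exponents
\begin{equation*}
s=\frac65\quad\text{if }d=2,\qquad s=\frac74\quad\text{if }d=3,\qquad \sigma:=\frac d{2s}\leq\frac67.
\end{equation*}

\begin{lemma}\label{lem3}
Every weak solution on $[0,T]$ satisfies $F\in L^2(0,T;H^{-1})$ and
\begin{equation}\label{m1}
\sup_{t\leq T}\big(\|m_1(t)\|_1+\|m_1(t)\|_s\big)<\infty.
\end{equation}
For every $t$, the pair $(u,f)(t)$ again satisfies \eqref{A2} or \eqref{A3}. The inequality \eqref{energy} is equivalent to the energy inequality \eqref{fluid} of the fluid with $g=F$, and the same is true of the equalities. In particular, if $d=2$, then $u\in C([0,T];L^2)$ and \eqref{energy} is an equality for every $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{DL}, $f$ is transported by the flow, and its Lebesgue norms grow at most exponentially. Lemma \ref{interp} shows that $m_1$ is bounded in $L^1\cap L^{6/5}$ and, if $d=3$, that $n_f$ is bounded in $L^{5/3}$. The embeddings $H^1\subset L^{12}$ for $d=2$ and $H^1\subset L^6$ for $d=3$ then give $F\in L^2(0,T;H^{-1})$ and $m_1|u|\in L^1((0,T)\times\Omega)$. We may therefore integrate $\frac12(|V|^2)'=V\cdot(u(t,X)-V)$ against $f_0$, which gives
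\begin{equation}\label{kinetic}
\frac12\int|v|^2f(t)\dd z=\frac12\int|v|^2f_0\dd z+\int_0^t\!\!\int v\cdot(u-v)f\dd z\dd\tau.
\end{equation}
This proves the asserted equivalence. If $d=2$, then $\cE_T\subset L^4((0,T)\times\Omega)$, and Lemma \ref{PS} completes the proof.

For $d=3$ it remains to propagate the moment of order $k$; compare \cite{XLi,WWYY}. Minkowski's inequality along the characteristics gives, for $\ell\geq1$ and $a>1$,
\begin{equation}\label{mink}
\|m_\ell(t)\|_1^{\frac1\ell}\leq\|m_\ell(0)\|_1^{\frac1\ell}+\int_0^t\|n_f\|_a^{\frac1\ell}\|u\|_{\ell a'}\dd\tau.
\end{equation}
Take $\ell=\frac{12}5$ and $a=\frac53$, so that $\ell a'=6$. Then $m_{12/5}$ is bounded in $L^1$. By Lemma \ref{interp}, $n_f$ is bounded in $L^{9/5}$ and $j_f$ is bounded in $L^{27/20}$. Consequently $u\cdot\nabla u$, $n_fu$ and $j_f$ belong to $L^1(0,T;L^a)$ with $a=\frac32$, $\frac{18}{13}$ and $\frac{27}{20}$, respectively.

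All three exponents exceed $\frac43$. For $\frac43<a\leq2$, the norm of $e^{t\Delta}\PP:L^a\to L^{12}$ is locally integrable in $t\geq0$. Thus Duhamel's formula gives $u\in L^1(0,T;L^{12})$. We apply \eqref{mink} once more, with $\ell=k$ and $a=\frac95$. Since $2\leq\frac{9k}4\leq12$, the moment $m_k$ is bounded in $L^1$. Lemma \ref{interp}, applied with the fourth moment, proves \eqref{m1}.
\end{proof}

\subsection{The initial layer}

We write
\begin{equation*}
Sg(t):=\int_0^te^{(t-\tau)\Delta}\PP g(\tau)\dd\tau,\qquad B(y,\tilde y):=S\,\dv(y\otimes\tilde y).
\end{equation*}
The next lemma is the fixed point argument of \cite{FJR,Kato}, with $n_f$ and $j_f$ regarded as given coefficients.

\begin{lemma}\label{lem4}
Under the assumptions of Proposition {\rm\ref{prop2}}, there is a time $T_1$, with the dependence stated there, such that $u\in\cX_{T_1}$ and $\|u\|_{\cX_t}\to0$ as $t\to0$.
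\end{lemma}

\begin{proof}
For $T'\leq1$ we have
\begin{equation}\label{Xest}
\begin{gathered}
\|e^{t\Delta}u_0\|_{\cX_{T'}}\leq C\eta(T'),\qquad \|B(y,\tilde y)\|_{\cX_{T'}}\leq C\|y\|_{\cX_{T'}}\|\tilde y\|_{\cX_{T'}},\\
\|Sg\|_{\cX_{T'}}\leq C(T')^{1-\sigma}\sup_{t\leq T'}\sqrt t\,\|g(t)\|_s.
\end{gathered}
\end{equation}
For the first bound, average $\|e^{t\Delta}u_0\|_\infty\leq Ct^{-d/(2q_2)}\|e^{\tau\Delta}u_0\|_{q_2}$ over $0<\tau<t/2$. For the second, \eqref{smooth} gives
\begin{equation}\label{HLS}
\|B(y,\tilde y)(t)\|_{q_2}\leq C\int_0^t(t-\tau)^{-1+\frac1{q_1}}\|y\|_{q_2}\|\tilde y\|_{q_2}\dd\tau.
\end{equation}
Hence $B$ is bounded on $L^{q_1}(L^{q_2})$ by the Hardy-Littlewood-Sobolev inequality. The other part of the norm is controlled by
\begin{equation*}
\|B(y,\tilde y)(t)\|_\infty\leq Ct^{-\frac12-\frac d{q_2}}\int_0^{t/2}\|y\|_{q_2}\|\tilde y\|_{q_2}\dd\tau+C\int_{t/2}^t\frac{\|y\|_\infty\|\tilde y\|_\infty}{\sqrt{t-\tau}}\dd\tau.
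\end{equation*}
Finally, if $\|g(t)\|_s\leq t^{-1/2}$, then $\|Sg(t)\|_\infty\leq Ct^{1/2-\sigma}$ and $\|Sg(t)\|_{q_2}\leq Ct^{1-\sigma-1/q_1}$. This proves \eqref{Xest}.

By \eqref{m1} and \eqref{Xest}, for small $T_1$ the map
\begin{equation*}
\Phi(y):=e^{t\Delta}u_0-B(y,y)+S(j_f-n_fy)
\end{equation*}
is a contraction on a small ball of $\cX_{T_1}$. Its fixed point $y$ satisfies $\|y\|_{\cX_t}\leq C(\eta(t)+t^{1-\sigma})$ for $t\leq T_1$. For any field $\tilde y$, the H\"older and Gagliardo-Nirenberg inequalities give
\begin{equation}\label{prod}
\begin{gathered}
\|\tilde y\otimes\tilde y\|_{L^2(L^2)}\leq C\|\tilde y\|_{L^{q_1}(L^{q_2})}\|\tilde y\|_{\cE_{T_1}},\\
\|n_f\tilde y\|_{L^2(H^{-1})}\leq C\|\tilde y\|_{L^2(L^{2s'})}\leq CT_1^{\frac{1-\sigma}2}\|\tilde y\|_{\cE_{T_1}}.
\end{gathered}
\end{equation}
If the ball and $T_1$ are small enough, the energy estimate for the Stokes system yields $\|\Phi(\tilde y)\|_{\cE_{T_1}}\leq C+\frac12\|\tilde y\|_{\cE_{T_1}}$ on the ball. The Picard iterates starting from $0$ are therefore bounded in $\cE_{T_1}$. Thus $y\in\cE_{T_1}$ is a weak solution of the Navier-Stokes equations with force $j_f-n_fy$.

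By Lemma \ref{lem3}, we can apply \eqref{relative} to $w=u-y$. The forces contribute $-\int n_f|w|^2\dd x\leq0$, and
\begin{equation*}
\Big|\int_\Omega(w\cdot\nabla w)\cdot y\dd x\Big|\leq\frac12\|w\|_{H^1}^2+C\|y\|_{q_2}^{q_1}\|w\|_2^2.
\end{equation*}
Gr\"onwall's inequality gives $u=y$ on $[0,T_1]$.
\end{proof}

\subsection{The bootstrap}

We now estimate $L_r$ in terms of the particles. In this subsection the constants may depend on the solution, but not on $r$, $\rho$ or $t$.

\begin{lemma}\label{lem5}
For $0<t\leq T_1$, the field $u(t)$ is continuous, and for $0<r\leq1$,
\begin{equation}\label{Lr}
tL_r(t)\leq C+C\int_0^t\frac{H(\tau,\sqrt{t-\tau})}{\max\{r,\sqrt{t-\tau}\}}\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem3} and \ref{lem4}, $\|u(t)\|_\infty+\|F(t)\|_s\leq Ct^{-1/2}$. Let $K$ be the kernel of Lemma \ref{Oseen}. We write
\begin{gather*}
u(t)=h(t)+\int_{t/2}^tK_{t-\tau}*F(\tau)\dd\tau,\\
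h(t):=e^{\frac t2\Delta}u(t/2)-\int_{t/2}^te^{(t-\tau)\Delta}\PP\,\dv(u\otimes u)\dd\tau.
\end{gather*}
Let $[\,\cdot\,]_\beta$ be the H\"older seminorm of order $\beta=\frac14$, and note that $\sigma+\frac\beta2<1$. Interpolation in \eqref{smooth} gives
\begin{align*}
[u(t)]_\beta&\leq Ct^{-\frac{1+\beta}2}+C\int_{t/2}^t\Big((t-\tau)^{-\frac{1+\beta}2}\tau^{-1}+(t-\tau)^{-\sigma-\frac\beta2}\tau^{-\frac12}\Big)\dd\tau\\
&\leq Ct^{-\frac{1+\beta}2}.
\end{align*}
Hence $[(u\otimes u)(\tau)]_\beta\leq C\tau^{-1-\beta/2}$, and \eqref{holder} implies $\|\nabla h(t)\|_\infty\leq C/t$.

For $t/2\leq\tau<t$ we have $t|F(\tau)|\leq Cm_1(\tau)$. Put $\rho=\sqrt{t-\tau}$ and $\psi=tK_{t-\tau}*F(\tau)$. By \eqref{kernel},
\begin{equation*}
\|\psi\|_\infty+\rho\|\nabla\psi\|_\infty\leq CH(\tau,\rho).
\end{equation*}
It follows that
\begin{equation*}
\frac{|\psi(x)-\psi(x')|}{r+|x-x'|}\leq\min\Big\{\frac{2\|\psi\|_\infty}r,\ \|\nabla\psi\|_\infty\Big\}\leq\frac{CH(\tau,\rho)}{\max\{r,\rho\}}.
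\end{equation*}
Integration in $\tau$ proves \eqref{Lr}.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop2}}]
Only \eqref{Lip} remains. By Lemmas \ref{lem4} and \ref{lem5}, Section \ref{sec2} applies on $[0,T_1]$, and we define $\Lambda$ on this interval. For $0<\rho\leq1$, cover the region $|x-x'|\leq1$ by a grid of cubes of diameter $\rho$. Since $m_1$ is bounded in $L^1$, we obtain
\begin{equation*}
H(t,\rho)\leq C+C\rho^{-d}\log(2/\rho)\,\cM(t,\rho),\qquad H(t,\rho)\leq C\rho^{-d}.
\end{equation*}
Proposition \ref{prop1} therefore gives
\begin{equation}\label{Hint}
\int_0^{T_1}H(t,\rho)\dd t\leq C+C(1+\Lambda(\rho))\rho^{\delta-1}\log(2/\rho).
\end{equation}
Next we integrate \eqref{Lr} and substitute $t=\tau+\rho^2$:
\begin{equation}\label{loop}
\Lambda(r)\leq C+C\int_0^1\min\{1,\rho/r\}\int_0^{T_1}H(\tau,\rho)\dd\tau\dd\rho.
\end{equation}
By definition, $L_\rho\leq\max\{1,r/\rho\}L_r$. Hence
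\begin{equation*}
\min\{1,\rho/r\}(1+\Lambda(\rho))\leq1+\Lambda(r).
\end{equation*}
In \eqref{loop} we use \eqref{Hint} for $\rho<\varepsilon$, and $H\leq C\rho^{-d}$ for $\rho\geq\varepsilon$. The result is
\begin{equation*}
\Lambda(r)\leq C\varepsilon^{-d}+C(1+\Lambda(r))\int_0^\varepsilon\rho^{\delta-1}\log(2/\rho)\dd\rho.
\end{equation*}
Choose $\varepsilon$, independently of $r$, so that the coefficient of $1+\Lambda(r)$ is at most $\frac12$. Since $\Lambda(r)$ is finite, we conclude that $\sup_{0<r\leq1}\Lambda(r)<\infty$.

As $r$ decreases to $0$, $L_r(t)$ increases to the Lipschitz constant of $u(t)$. Monotone convergence bounds the first term in \eqref{Lip}. The second term is bounded by integrating \eqref{Hint} in $\rho$.
\end{proof}

\section{Proofs of main results}\label{sec4}

Both theorems rest on the following local statement.

\begin{lemma}\label{lem6}
Let $(u_1,f_1)$ and $(u_2,f_2)$ be Leray solutions with the same data. Assume that the data satisfy \eqref{A2} or \eqref{A3}, together with \eqref{caloric}. Then the two solutions agree on $[0,T_2]$ for some $T_2>0$.
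\end{lemma}

\begin{proof}
Choose $T_1$ so that Proposition \ref{prop2} applies to both solutions. Let $(X_i,V_i)$, $F_i$ and $H_i$ be the quantities associated with $(u_i,f_i)$. The constants below do not depend on $T_2\leq T_1$. The difference $w=u_1-u_2$ solves
\begin{equation}\label{weq}
w=-B(u_1,w)-B(w,u_2)+S(F_1-F_2).
\end{equation}
Since $\|u_i\|_{\cX_t}\to0$, the estimates \eqref{Xest} give $\|w\|_{\cX_t}\leq Ct^{1-\sigma}$ for small $t$. Set $\alpha=\frac58$, so that $\frac12<\alpha<\frac32-\sigma$. Then
\begin{equation*}
W:=\int_0^{T_2}t^{-\alpha}\|w(t)\|_\infty\dd t<\infty.
\end{equation*}

We first compare the characteristics. Let
\begin{equation*}
Y(t):=\operatorname*{ess\,sup}_z\ \sup_{\tau\leq t}|V_1(\tau,z)-V_2(\tau,z)|,
\end{equation*}
which is finite by \eqref{Vv}. We have $|X_1(t,z)-X_2(t,z)|\leq tY(t)$, and therefore
\begin{equation*}
Y(t)\leq\int_0^t\big(\tau\|\nabla u_1\|_\infty Y(\tau)+\|w\|_\infty\big)\dd\tau.
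\end{equation*}
By \eqref{Lip} and Gr\"onwall's inequality,
\begin{equation}\label{Y}
Y(t)\leq C\int_0^t\|w\|_\infty\dd\tau\leq Ct^\alpha W\qquad\text{for }t\leq T_2.
\end{equation}

Next we compare the forces. Let $\tau<t$ and $\rho=\sqrt{t-\tau}$, and write $K=K_{t-\tau}$. With all other quantities evaluated at time $\tau$,
\begin{align*}
K*(F_1-F_2)(x)&=\int\big(K(x-X_1)-K(x-X_2)\big)\big(V_1-u_1(X_1)\big)f_0\dd z\\
&\quad+\int K(x-X_2)\big(V_1-V_2-u_1(X_1)+u_2(X_2)\big)f_0\dd z\\
&=:I_1+I_2.
\end{align*}
By \eqref{Vv}, $|V_1-u_1(X_1)|\leq C\tau^{-1/2}\la V_i\ra$ for both $i=1$ and $i=2$. Thus \eqref{kdiff} gives
\begin{equation*}
|I_1|\leq C\sqrt\tau\,Y(\tau)\,\rho^{-1}(H_1+H_2)(\tau,\rho).
\end{equation*}
Moreover, $\int|K(x-X_2)|f_0\dd z\leq\|K\|_{s'}\|n_{f_2}\|_s\leq C(t-\tau)^{-\sigma}$. Hence
\begin{equation*}
|I_2|\leq C(t-\tau)^{-\sigma}\big((1+\tau\|\nabla u_1\|_\infty)Y(\tau)+\|w\|_\infty\big).
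\end{equation*}
We multiply these bounds by $t^{-\alpha}\leq\tau^{-\alpha}$ and integrate first in $t$, then in $\tau$. Using \eqref{Y} and \eqref{Lip}, we obtain
\begin{equation}\label{force}
\int_0^{T_2}t^{-\alpha}\|S(F_1-F_2)\|_\infty\dd t\leq CW\Big(\int_0^{T_2}\!\!\int_0^1(H_1+H_2)\dd\rho\dd\tau+T_2^{1-\sigma}\Big).
\end{equation}

For the convection terms, $\alpha>\frac12$ gives $\int_\tau^\infty t^{-\alpha}(t-\tau)^{-1/2}\dd t=C\tau^{1/2-\alpha}$. By \eqref{smooth},
\begin{equation}\label{conv}
\int_0^{T_2}t^{-\alpha}\|B(u_1,w)+B(w,u_2)\|_\infty\dd t\leq CW\big(\|u_1\|_{\cX_{T_2}}+\|u_2\|_{\cX_{T_2}}\big).
\end{equation}
By Proposition \ref{prop2}, the coefficients of $W$ in \eqref{force} and \eqref{conv} tend to zero with $T_2$. For small $T_2$, equation \eqref{weq} thus implies $W\leq\frac12W$. Hence $u_1=u_2$ on $[0,T_2]$. By \eqref{Y} the flows coincide, and so $f_1=f_2$.
\end{proof}

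\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
We begin with uniqueness. Consider two weak solutions on $[0,T]$ with the same data. By continuity in time, there is a largest $t_0\in[0,T]$ such that they agree on $[0,t_0]$. Suppose that $t_0<T$. By Lemma \ref{lem3}, both are Leray solutions starting at time $t_0$ from a common state that satisfies \eqref{A2}. Since \eqref{caloric} is automatic, Lemma \ref{lem6} contradicts the choice of $t_0$.

Next let $(u,f)$ be a global weak solution. Lemma \ref{lem3} gives the energy equality and the continuity of $u$. By Lemma \ref{DL}, $f$ is continuous with values in $L^2$, and $\|\la v\ra^2f(t)\|_1$ is continuous by \eqref{kinetic}. Scheff\'e's lemma gives the second property in \eqref{reg}.

The set $\{u(t_0):0\leq t_0\leq T\}$ is compact in $L^2$. By \eqref{heat}, the function $\eta$ of \eqref{caloric} tends to zero uniformly for data in this set. Hence Proposition \ref{prop2} applies from every initial time $t_0\in[0,T]$ with the same $T_1$. The intervals $[0,T_1]$ and $[t_0+T_1/2,t_0+T_1]$, for finitely many $t_0$, cover $[0,T]$. This proves the last property in \eqref{reg}.

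We turn to existence and continuous dependence. For bounded $f_0$, a global weak solution is provided by \cite{BDGM} and \cite[Section 3.1, Lemma 1 and Appendix A]{HMMM}. Let $(u^i,f^i)$ be any global weak solutions whose data converge as in the theorem. By the energy equality and Lemmas \ref{DL} and \ref{interp}, on every interval $[0,T]$ the sequences
\begin{equation*}
u^i\in\cE_T,\quad u^i_t\in L^2(H^{-1}),\quad f^i\in L^\infty(L^2),\quad \la v\ra^2f^i\in L^\infty(L^1),\quad m_1^i\in L^\infty(L^{6/5})
\end{equation*}
are bounded. By the Aubin-Lions and Arzel\`a-Ascoli theorems, along a subsequence,
\begin{equation*}
u^i\to u\quad\text{in }L^2(0,T;L^6_{loc})\cap C_w([0,T];L^2),\qquad f^i\to f\quad\text{in }C_w([0,T];L^2)
\end{equation*}
for every $T$. The bound on the second moment shows that $n_{f^i}$ and $j_{f^i}$ converge weakly-$*$ in $L^\infty(L^{6/5})$ to $n_f$ and $j_f$. All the products in \eqref{NSV} pass to the limit, so $(u,f)$ is a global weak solution with data $(u_0,f_0)$. The choice $u_0^i=u_0$, $f_0^i=\min\{f_0,i\}$ proves existence under \eqref{A2}.

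By uniqueness, the whole sequence converges. Since $p>2$, the data $f_0^i$ converge in $L^2$, and \eqref{push} gives
\begin{equation*}
\|f^i(t)\|_2=e^t\|f^i_0\|_2\to e^t\|f_0\|_2=\|f(t)\|_2.
\end{equation*}
Thus $f^i(t)\to f(t)$ strongly in $L^2$ for every $t$. The left-hand side of the energy equality is a sum of four nonnegative terms. Each is lower semicontinuous along the sequence, by weak convergence or by Fatou's lemma. Their sum converges to the corresponding sum for $(u,f)$, so each term converges. Therefore $u^i(t)\to u(t)$ in $L^2$ and, since mass is conserved, $\|\la v\ra^2f^i(t)\|_1\to\|\la v\ra^2f(t)\|_1$. Scheff\'e's lemma completes the proof of \eqref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
Under the assumption of (1), we have $u\otimes u\in L^2(0,T;L^2)$. This follows as in \eqref{prod} if $q_2>3$, and from $u\in L^\infty(L^3)\cap L^2(L^6)$ if $q_2=3$. By Lemmas \ref{PS} and \ref{lem3}, $(u,f)$ satisfies the energy equality at every time.

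Let $[0,t_0]$ be the largest interval on which a second Leray solution agrees with $(u,f)$, and suppose that $t_0<T$. Subtract the energy equality at $t_0$ from \eqref{energy}. This shows that both are Leray solutions starting at time $t_0$, and their common state satisfies \eqref{A3} by Lemma \ref{lem3}.

We check that $u(t_0)$ satisfies \eqref{caloric}. If $q_2=3$, weak continuity gives $u(t_0)\in L^3$, and \eqref{caloric} holds with both exponents equal to $5$. If $q_2>3$, we move the time origin to $t_0$ and write
\begin{equation*}
e^{t\Delta}u(0)=u+B(u,u)-Sj_f+S(n_fu).
\end{equation*}
Every term on the right belongs to $L^{q_1}(L^{q_2})$ on a short interval. For $B(u,u)$ this follows from \eqref{HLS}. For the last two terms it follows from \eqref{m1} and \eqref{smooth}, which give $Sj_f\in L^\infty(L^{q_2})$ and
\begin{equation*}
\|S(n_fu)(t)\|_{q_2}\leq C\int_0^t(t-\tau)^{-\sigma}\|u(\tau)\|_{q_2}\dd\tau.
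\end{equation*}
Away from $t=0$, the heat flow of an $L^2$ field is bounded in $L^{q_2}$. Hence \eqref{caloric} holds, and Lemma \ref{lem6} contradicts the choice of $t_0$. This proves (1).

If $u_0\in L^3$, Proposition \ref{prop2} gives $u\in L^5((0,T_1)\times\Omega)$ and $t\nabla u\in L^1(0,T_1;L^\infty)$. Assertion (2) follows by applying (1) on $[0,T_1]$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We collect the classical facts used above. The first is the DiPerna-Lions theory \cite[Sections II and III]{DL} for the field $(v,u-v)$.

\begin{lemma}\label{DL}
Let $d\in\{2,3\}$, $u\in\cE_T$ and $f_0\in L^1\cap L^2$. There is a measurable flow $Z=(X,V)$ such that, for a.e. $z$, the curve $Z(\cdot,z)$ is absolutely continuous and
\begin{equation*}
X'=V,\qquad V'=u(t,X)-V,\qquad Z(0,z)=z.
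\end{equation*}
The Vlasov equation with datum $f_0$ has exactly one solution in $L^\infty(0,T;L^2)$. This solution belongs to $C([0,T];L^2)$, and $f(t)\dd z$ is the image of $f_0\dd z$ under $Z(t)$. For Borel sets $A$ and a.e. $z$,
\begin{equation}\label{push}
|\{z:\ Z(t,z)\in A\}|=e^{dt}|A|,\qquad f(t,Z(t,z))=e^{dt}f_0(z).
\end{equation}
\end{lemma}

\begin{proof}
We verify the hypotheses of \cite{DL}. The field belongs to $L^1(0,T;H^1_{loc})$ and has divergence $-d$. Its quotient by $1+|z|$ is bounded on the set where $|u|\leq|v|$. On the complement, the integral of this quotient is at most $C\int_0^T\|u\|_d^d\dd t$, which is finite for $u\in\cE_T$. Thus the quotient lies in $L^1(L^1)+L^1(L^\infty)$, as required.
\end{proof}

\begin{lemma}\label{interp}
Let $0\leq\ell<\kappa$, $1<a\leq\infty$ and $\vartheta=\frac{\kappa-\ell}{\kappa+d/a'}$. Then
\begin{equation*}
\|m_\ell\|_q\leq C\|f\|_a^\vartheta\|m_\kappa\|_1^{1-\vartheta},\qquad\frac1q=1-\frac\vartheta{a'}.
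\end{equation*}
\end{lemma}

\begin{proof}
For every $R>0$ we have $m_\ell\leq CR^{\ell+d/a'}\|f\|_{L^a_v}+R^{\ell-\kappa}m_\kappa$. Optimize in $R$ and apply H\"older's inequality in $x$.
\end{proof}

\begin{lemma}\label{Oseen}
For $0<t\leq1$ and $\rho=\sqrt t$, the kernel $K_t$ of $e^{t\Delta}\PP$ on $\Omega$ satisfies
\begin{gather}
|\nabla^\ell K_t(x)|\leq C(\rho+|x|)^{-d-\ell},\qquad\ell=0,1,2,\label{kernel}\\
|K_t(x)-K_t(x')|\leq C\frac{|x-x'|}\rho\big((\rho+|x|)^{-d}+(\rho+|x'|)^{-d}\big).\label{kdiff}
\end{gather}
If $1\leq a\leq b\leq\infty$, with $a<b$ when $\ell=0$, and if $0<\beta<1$, then
\begin{gather}
\|\nabla^\ell e^{t\Delta}\PP g\|_b\leq Ct^{-\frac\ell2-\frac d2(\frac1a-\frac1b)}\|g\|_a,\label{smooth}\\
\|\nabla^2e^{t\Delta}\PP g\|_\infty\leq Ct^{-1+\frac\beta2}[g]_\beta.\label{holder}
\end{gather}
In addition,
\begin{equation}\label{heat}
\|e^{t\Delta}g\|_{L^{d+2}((0,1)\times\Omega)}\leq C\|g\|_d.
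\end{equation}
\end{lemma}

\begin{proof}
If $G_t$ is the heat kernel of $\Omega$, then $K_t=G_t\,{\rm Id}+\int_t^\infty\nabla^2G_\tau\dd\tau$. The Gaussian bounds give \eqref{kernel}; on $\T^d$, the part $\tau\geq1$ is bounded together with its derivatives. For \eqref{kdiff}, assume $|x|\leq|x'|$. Use the mean value theorem if $|x-x'|\leq\frac12(\rho+|x|)$, and estimate the two terms separately otherwise. Young's inequality gives \eqref{smooth}, and \eqref{holder} follows from \eqref{kernel} because $\nabla^2K_t$ has mean zero. Finally, the $L^d$ energy estimate bounds $|e^{t\Delta}g|^{d/2}$ in $L^\infty(L^2)\cap L^2(H^1)$. This space embeds in $L^{2(d+2)/d}((0,1)\times\Omega)$, which proves \eqref{heat}.
\end{proof}

The last lemma contains the energy equality and the inequality behind the Prodi-Serrin uniqueness theorem; see \cite{LP,Serrin} and \cite[Chapter V]{Sohr}.

\begin{lemma}\label{PS}
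Let $u\in\cE_T$ be a weak solution of the Navier-Stokes equations with datum $u_0$ and force $g\in L^2(0,T;H^{-1})$. Then $u=e^{t\Delta}u_0-B(u,u)+Sg$. If $u\otimes u\in L^2(0,T;L^2)$, then $u\in C([0,T];L^2)$ and equality holds for every $t$ in
\begin{equation}\label{fluid}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\dd\tau\leq\frac12\|u_0\|_2^2+\int_0^t\la g,u\ra\dd\tau.
\end{equation}
Suppose instead that \eqref{fluid} holds for a.e. $t$. Let $y\in\cE_T\cap L^{q_1}(0,T;L^{q_2})$, with $\frac2{q_1}+\frac d{q_2}=1$ and $d<q_2<\infty$, be a weak solution with the same datum and with force $\tilde g\in L^2(0,T;H^{-1})$. Then $w=u-y$ satisfies, for a.e. $t$,
\begin{equation}\label{relative}
\frac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\dd\tau\leq\int_0^t\!\!\int_\Omega(w\cdot\nabla w)\cdot y\dd x\dd\tau+\int_0^t\la g-\tilde g,w\ra\dd\tau.
\end{equation}
\end{lemma}

\end{document}
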